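\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{Decoupling of the Higgs boson from inflation\\ in a universe without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimally coupled Higgs doublet is shown to be unable to inflate the Universe below the border of quantum gravity, for arbitrary inhomogeneous and anisotropic initial data and in the presence of gauge fields and ordinary matter. At tree level this holds for $m_H\ge42$~GeV, whereas the Kiselev--Timofeev condition, derived for a homogeneous flat universe with the same border, requires $m_H>142$~GeV. At the measured mass the Higgs field adds at most $v/(3m_H)<0.66$ e-folds to the expansion allowed by ordinary matter and the electroweak vacuum energy. The proof rests on a general bound on spacetime volume: a range of large fields in which $V''\ge\frac23V$, in reduced Planck units, does not raise the asymptotic expansion rate. The bound is attained, and the constant $\frac23$ is optimal. For a running self-coupling we obtain corresponding bounds up to $\phi\approx10^{19}$~GeV.
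\end{abstract}

\section{Introduction}

The Higgs boson is the only elementary scalar known, so its ability to drive inflation is a basic question of early-Universe cosmology. With a large non-minimal coupling to curvature it is a viable inflaton \cite{BS}. Here we consider minimal coupling only.

In that case slow roll at sub-Planckian curvature needs a very small self-coupling $\lambda$ \cite{Linde,GK}. Kiselev and Timofeev \cite{KT,KT2} turned this observation into a decoupling criterion. They placed the border of quantum gravity at $12\pi GH^2=1$ and found that the inflationary attractor of a flat homogeneous universe lies beyond it if $\lambda>1/6$. This means $m_H>142$~GeV at tree level, or $m_H>150$~GeV with two-loop running. The measured mass, $m_H\approx125.2$~GeV \cite{PDG}, fails the criterion. Other studies show that the plateau or hilltop of the running potential cannot give both enough e-folds and the observed perturbations \cite{IRST,HKO,FGH,EERT}. They also start from a homogeneous background.

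Before inflation, however, there is no reason to assume homogeneity. Waves of the Higgs field can focus and lift it up the potential again, and a small region that starts to inflate would soon dominate the volume. Inhomogeneous data have mostly been studied with the opposite aim of showing that inflation does start, numerically \cite{EKLS,BBC} or analytically \cite{KS,WS}. For an upper bound one has the comparison theorems of Lorentzian geometry \cite{TG}. Applied directly, they allow expansion at the rate set by the largest value of the potential, which is Planckian. The singularity theorems for a massive scalar in \cite{FG,BFK} have a similar limitation: the initial contraction they require grows with the mass and amplitude of the field.

In this paper we remove that limitation for the Higgs field. We follow the geodesics of a conformal metric whose conformal factor is a function of the field. The function can be chosen so that the field equation cancels the repulsive potential term in the Raychaudhuri equation, while all kinetic and gradient terms are attractive.

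Several ingredients are known. The weighted Raychaudhuri equation we use is that of Bakry--\'Emery spacetimes \cite{Case,GW}, in the borderline case of synthetic dimension one treated by Woolgar and Wylie \cite{WW}. Conformal weights of the same type occur in Riemannian comparison theorems with spectral Ricci bounds \cite{AX,HW}. The passage from focusing to volume is standard \cite{TG}. Brown, Fewster and Kontou \cite{BFK} used the field equation to remove the mass term from spacetime averages of the effective energy density; see also \cite{GKOS}. In the weighted comparison theorems the curvature condition is a hypothesis. What is new here is the construction of weights for which it \emph{follows from the Einstein--Higgs equations}, and the resulting decoupling bounds.

It is useful to separate two statements:
\begin{enumerate}
\item the homogeneous inflationary attractor lies outside the classical domain;
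\item no solution, of any shape and at any time, gains more than a small fixed number of e-folds inside the classical domain.
\end{enumerate}
The first is the criterion of \cite{KT}. We prove the second, in a wider range of masses that includes the measured one.

\section{The Higgs boson as a source of expansion}\label{s2}

We set $8\pi G=1$, so the unit of mass is $2.435\times10^{18}$~GeV, and use the signature $(-+++)$. Spacetime is smooth and globally hyperbolic, with a smooth spacelike Cauchy surface $\Sigma$ of any topology. The doublet has real components $\phi^A$, $A=1,\dots,4$, with modulus $\phi$ and gauge covariant derivative $D_\mu$. Its potential $V(\phi)$ is twice continuously differentiable and for now arbitrary. The Einstein equations read
\begin{equation}\label{einstein}
R_{\mu\nu}=D_\mu\phi^AD_\nu\phi^A+Vg_{\mu\nu}+E_{\mu\nu},
\end{equation}
where $E_{\mu\nu}=T_{\mu\nu}-\frac12Tg_{\mu\nu}$ is built from the stress tensor of all other matter. We assume
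\begin{equation}\label{matter}
E_{\mu\nu}n^\mu n^\nu\ge0\quad\text{for all timelike }n,\qquad
\phi^AD^2\phi^A\ge\phi\,V'(\phi).
\end{equation}
The first condition is the strong energy condition for the other matter. It holds for gauge fields, radiation and dust. The second holds with equality by the classical Higgs equation $D^2\phi^A=\partial V/\partial\phi^A$.

Let $F(\phi)\ge1$ be a smooth even function, and define
\begin{equation}
\omega=\tfrac32\ln F,\qquad \tilde g=e^{2\omega}g=F^3g .
\end{equation}
Consider the $\tilde g$-geodesics that leave $\Sigma$ orthogonally to the future, parametrized by their $\tilde g$-length $u$. We call them \emph{flow lines}. Near a flow line, before its first focal point, Gaussian coordinates for $\tilde g$ give
\begin{equation}\label{metric}
g=-e^{-2\omega}\ud u^2+\gamma_{ij}(u,x)\,\ud x^i\ud x^j .
\end{equation}
All quantities below refer to the physical metric $g$. The unit normal to the slices is $n=e^\omega\partial_u$. The proper time along a flow line is given by $\ud s=e^{-\omega}\ud u$, and a dot denotes $\ud/\ud s$. Define the local scale factor by $a^6=\det\gamma(u,x)/\det\gamma(0,x)$. Then the expansion is $K=\nabla_\mu n^\mu=3\dot a/a$, and the element of four-volume is $a^3\,\ud s\,\ud\Sigma$.

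The lapse in (\ref{metric}) is $e^{-\omega}$, so the acceleration of the flow lines and its divergence are
\[
A^\mu=-(\nabla^\mu\omega+n^\mu\dot\omega),\qquad
\nabla_\mu A^\mu=-(\Box\omega+\ddot\omega+K\dot\omega).
\]
The Raychaudhuri equation $\dot K=-\frac13K^2-\sigma^2-R_{nn}+\nabla_\mu A^\mu$, where $\sigma^2\ge0$ is the square of the shear, becomes
\begin{equation}\label{ray}
\dot K+\ddot\omega+\tfrac13K^2+K\dot\omega=-\sigma^2-R_{nn}-\Box\omega .
\end{equation}

Introduce a weighted scale factor and a new time along each flow line,
\begin{equation}
b=a\sqrt F,\qquad \ud\eta=\ud s/\sqrt F,\qquad \eta|_\Sigma=0 .
\end{equation}
With $\Theta=K+\dot\omega$ we have $\ud b/\ud\eta=\frac13\sqrt F\,b\,\Theta$. Differentiating again and using (\ref{ray}) gives
\begin{align}
\frac{3}{Fb}\frac{\ud^2b}{\ud\eta^2}
&=\dot\Theta+\tfrac13\Theta^2+\tfrac13\Theta\dot\omega
=\dot K+\ddot\omega+\tfrac13K^2+K\dot\omega+\tfrac23\dot\omega^2\nonumber\\
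&=-\sigma^2-R_{nn}-\Box\omega+\tfrac23\dot\omega^2 .\label{geom}
\end{align}
Write $\pi^A=n^\mu D_\mu\phi^A$, and let $\omega_A$ and $\omega_{AB}$ be the derivatives of $\omega$ in field space. By (\ref{einstein}) and the gauge invariance of $\omega$,
\begin{gather*}
R_{nn}=\pi^A\pi^A-V+E_{nn},\qquad \dot\omega=\omega_A\pi^A,\\
\Box\omega=\omega_AD^2\phi^A+\omega_{AB}\left(\gamma^{ij}D_i\phi^AD_j\phi^B-\pi^A\pi^B\right).
\end{gather*}
Substitution in (\ref{geom}) yields the exact identity
\begin{align}
\frac{3}{Fb}\frac{\ud^2b}{\ud\eta^2}
={}&V-\omega_AD^2\phi^A-\sigma^2-E_{nn}-\omega_{AB}\,\gamma^{ij}D_i\phi^AD_j\phi^B\nonumber\\
&-\left(\delta_{AB}-\omega_{AB}-\tfrac23\omega_A\omega_B\right)\pi^A\pi^B .\label{identity}
\end{align}

Now fix a field range $0\le\phi\le\phi_*$ and a number $U\ge0$. We call $F$ a \emph{weight of level $U$} if in this range
\begin{equation}\label{weight}
(\ln F)''\ge0,\qquad F''\le\tfrac23F,\qquad W\equiv FV-\tfrac32F'V'\le U .
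\end{equation}
The first two conditions say that $\omega''\ge0$ and $\omega''+\frac23\omega'^2\le1$. Since $\omega'(0)=0$, they imply $0\le\omega'/\phi\le1$. The matrix $\omega_{AB}$ has the eigenvalue $\omega''$ in the radial direction and $\omega'/\phi$ in the three Goldstone directions. The matrix in the last term of (\ref{identity}) has the eigenvalues $1-\omega''-\frac23\omega'^2$ and $1-\omega'/\phi$. Both matrices are therefore nonnegative. By (\ref{matter}), $E_{nn}\ge0$ and $\omega_AD^2\phi^A\ge\omega'V'$. Finally, $F(V-\omega'V')=W$. Thus, \emph{wherever $\phi\le\phi_*$,}
\begin{equation}\label{concave}
\frac{\ud^2b}{\ud\eta^2}\le\frac W3\,b\le H_U^2\,b,\qquad H_U=\sqrt{U/3}.
\end{equation}
No restriction has been placed on gradients, shear or spatial curvature.

It is enough for $F$ to be continuously differentiable and piecewise smooth, with the first two conditions in (\ref{weight}) valid slightly beyond $\phi_*$. To see this, convolve $F$ with a narrow, even, nonnegative kernel of unit integral. This preserves $F\ge1$ and the linear inequality $F''\le\frac23F$. It also preserves logarithmic convexity, by H\"older's inequality. The smoothed $F$ and $F'$ converge uniformly, so we obtain smooth weights whose levels tend to $U$. The bounds (\ref{volume}) and (\ref{life}) below involve only $F$, $F'$ and $U$, and pass to the limit.

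A general family of weights is
\begin{equation}\label{cosh}
F=\begin{cases}1,&\phi\le\phi_1,\\ \cosh q(\phi-\phi_1),&\phi\ge\phi_1,\end{cases}
\qquad q=\sqrt{2/3},\quad \phi_1\ge0 .
\end{equation}
It obeys the first two conditions in (\ref{weight}). For $\phi\le\phi_1$ we have $W=V$, while for $\phi>\phi_1$
\begin{equation}\label{Wprime}
W=V\cosh q(\phi-\phi_1)-\frac{V'}{q}\sinh q(\phi-\phi_1),\qquad
W'=F'\left(V-\tfrac32V''\right).
\end{equation}
Hence \emph{the function (\ref{cosh}) is a weight of level $U$ if $V\le U$ for $\phi\le\phi_1$, and either}
\begin{equation}\label{critA}
V''\ge\tfrac23V\qquad\text{for all }\phi_1<\phi\le\phi_*,
\end{equation}
\emph{or}
\begin{equation}\label{critB}
V'\ge qV\coth q(\phi-\phi_1)\qquad\text{for all }\phi_1<\phi\le\phi_* .
\end{equation}
In the first case $W$ does not increase beyond $\phi_1$, and in the second it is nonpositive there. The height of the potential beyond $\phi_1$ plays no role.

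\section{The volume inside the border of quantum gravity}\label{s3}

In a flat homogeneous universe the border $12\pi GH^2\le1$ of \cite{KT} means that the energy density is at most $2$ in our units. We use only its covariant consequence
\begin{equation}\label{border}
V(\phi)\le2,
\end{equation}
which confines the field to a range $\phi\le\phi_*$. This section applies to any finite $\phi_*$, however it is chosen.

Without symmetry the expansion rate depends on the slicing, so we measure inflation by four-volume. For a point $p$ to the future of $\Sigma$, let $\tau(p)$ be the greatest proper time along causal curves from $\Sigma$ to $p$. Call $p$ \emph{classical} if $\phi\le\phi_*$ throughout its causal past back to $\Sigma$. For a compact patch $S\subset\Sigma$, let $\Omega(t)$ be the set of classical points in the future domain of dependence of $S$ with $\tau\le t$. This set depends neither on coordinates nor on $F$. An inflating region with Hubble rate $H$ makes its volume grow as $e^{3Ht}$.

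We need one standard result \cite[Theorem 14.44]{ONeill}: every point in the chronological future of a smooth spacelike Cauchy surface is joined to it by a geodesic of maximal length, which is normal to the surface and has no focal point before its endpoint. We apply it to $\tilde g$, which has the same causal structure as $g$. Each $p\in\Omega(t)\setminus\Sigma$ is then reached by a flow line with no earlier focal point. This line starts in $S$, and $\phi\le\phi_*$ along it. Its physical length is at most $\tau(p)\le t$, by the definition of $\tau$.

On $\Sigma$ we have $b=\sqrt F$ and $\ud b/\ud\eta=Fh$, where
\begin{equation}\label{h}
h=\frac K3+\frac{\dot F}{2F}
\end{equation}
is the initial local Hubble rate, corrected by the initial velocity of the field. The retarded Green function of $\ud^2/\ud\eta^2-H_U^2$ is nonnegative, so (\ref{concave}) gives
\begin{equation}\label{sturm}
b(\eta)\le\sqrt{F_0}\,\cosh H_U\eta+F_0h\,\frac{\sinh H_U\eta}{H_U},
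\end{equation}
where $F_0$ is the value of $F$ at the foot of the line. For $U=0$ the last fraction is read as $\eta$.

Since $F\ge1$, we have $a\le b$ and $\eta\le s$. If $h$ is replaced by $h_+=\max(h,0)$, the right side of (\ref{sturm}) is nondecreasing in $\eta$, and so its value at $s$ bounds $a(s)$. The segments of flow lines just described cover $\Omega(t)$. Its volume is therefore at most the integral of the Jacobian $a^3\,\ud s\,\ud\Sigma$ over them. This proves the main result.

\emph{If the potential admits a weight $F$ of level $U$, then every solution of (\ref{einstein}) and (\ref{matter}) satisfies, for every compact patch $S$ and all $t>0$,}
\begin{equation}\label{volume}
\Vol\Omega(t)\le\int_S\ud\Sigma\int_0^t\ud s
\left(\sqrt{F_0}\,\cosh H_Us+F_0h_+\frac{\sinh H_Us}{H_U}\right)^{3}.
\end{equation}

To express this in e-folds, define
\begin{equation}
\mathcal V_0(t)=\int_S\ud\Sigma\int_0^t\ud s\left(\cosh H_Us+h_+\frac{\sinh H_Us}{H_U}\right)^3,\qquad
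N(t)=\frac13\ln\frac{\Vol\Omega(t)}{\mathcal V_0(t)} .
\end{equation}
The quantity $\mathcal V_0$ is the usual bound for a universe with initial Hubble rate $h_+$, ordinary matter, vacuum energy $U$ and no scalar field. For $t\ll1/H_U$ it describes unaccelerated expansion, $a=1+h_+s$. So $N$ counts the e-folds gained through the scalar field, and (\ref{volume}) implies
\begin{equation}\label{N}
N(t)\le\ln\max_SF\le\ln F(\phi_*)\qquad\text{for all }t>0 .
\end{equation}

\section{The mass range of decoupling}\label{s4}

Take the tree-level potential
\[
V=\frac\lambda4(\phi^2-v^2)^2,\qquad m_H^2=2\lambda v^2,\qquad v=246.2\ \text{GeV}\approx10^{-16}.
\]
The border (\ref{border}) gives
\begin{equation}\label{range}
\phi_*^2-v^2=\sqrt{8/\lambda}=\frac{4v}{m_H}.
\end{equation}
For $\phi\le v$ the potential does not exceed $U=V(0)=m_H^2v^2/8$. The corresponding rate is
\begin{equation}\label{HEW}
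H_U=\frac{m_Hv}{\sqrt{24}},
\end{equation}
or $2.6\times10^{-15}$~GeV at the measured mass.

We check (\ref{critB}) with $\phi_1=v$. In terms of $x=\phi-v$ it reads
\begin{equation}\label{check}
4-\frac{4v}{x+2v}\ge qx\coth qx .
\end{equation}
For $0<x\le2$ the left side is at least $2$, and the right side is at most $1+q^2x^2/3\le17/9$. For $2\le x\le4.85$ the left side is at least $4-2v>3.99$. The right side increases with $x$ and is below $3.97$ at $x=4.85$. If $m_H\ge42$~GeV, then (\ref{range}) gives $x^2\le\phi_*^2-v^2<23.5<4.85^2$. So (\ref{check}) holds in the whole classical range, and $\ln F(\phi_*)<\ln\cosh(4.85q)<3.3$. Therefore, \emph{for arbitrary initial data, the bound (\ref{volume}) holds with the electroweak rate (\ref{HEW}), and}
\begin{equation}\label{mass}
N<3.3\qquad\text{if}\quad m_H\ge42\ \text{GeV}.
\end{equation}

For larger masses a smaller weight is available. Put $\omega=0$ for $\phi\le v$, and
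\[
\omega'=\frac V{V'}=\frac{\phi^2-v^2}{4\phi}\qquad\text{for }\phi>v .
\]
Then $W=0$ and $\omega''=\frac14(1+v^2/\phi^2)>0$ for $\phi>v$. The remaining condition, $\omega''+\frac23\omega'^2\le1$, is equivalent to
\[
(\phi^2-v^2)^2\le18(\phi^2-v^2)+12v^2 .
\]
It holds strictly for $0\le\phi^2-v^2\le18$, which covers the range (\ref{range}) if $m_H\ge2v/9$. From $\omega'\le\phi/4$ we get $\ln F\le(\phi^2-v^2)/12$ for $\phi\ge v$, and the correction to the Hubble rate in (\ref{h}) is at most $\phi|\dot\phi|/12$. Now (\ref{N}) and (\ref{range}) give
\begin{equation}\label{main}
N\le\frac{v}{3m_H}\qquad\text{if}\quad m_H\ge\frac{2v}9\approx54.7\ \text{GeV}.
\end{equation}

At $m_H=125.2$~GeV this is $N<0.66$. The classical volume is bounded by a fourth-degree polynomial in $t$ until $t\sim1/H_U\approx2.5\times10^{-10}$~s. The direct comparison, which corresponds to $F=1$ and $U=2$, would allow the rate $2\times10^{18}$~GeV, about 33 orders of magnitude above (\ref{HEW}). At the critical mass of \cite{KT}, $m_H=v/\sqrt3$, the bound (\ref{main}) is $0.58$, so very little is lost in going down to the measured mass.

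\section{The sharpness of the decoupling constraint}\label{s5}

\emph{The rate cannot be lowered.} The field $\phi\equiv0$ gives de Sitter space with the Hubble rate (\ref{HEW}). Take its flat slicing and let $S=\Sigma$ be a torus. Then $F_0=1$ and $h=H_U$, and (\ref{volume}) is an equality for all $t$.

\emph{No mass makes the gain vanish.} In a flat homogeneous universe release the field from rest at $U<V\le2$. Initially $h=\dot a/a$ and $\ddot a/a=V/3>H_U^2$, so $N(t)>0$ for small $t$. This is true for every $\lambda$, including $\lambda>1/6$. A decoupling statement that covers all data must therefore allow a finite gain.

\emph{The constant $\frac23$ in (\ref{critA}) cannot be lowered.} Let $0<k<q$. Convolve $e^{k|\phi|}$ with a smooth, even, nonnegative kernel supported in $[-1,1]$, and normalize the result so that $V=e^{k\phi}$ for $\phi\ge1$. This potential obeys $V''\ge k^2V$ everywhere. Suppose that this were enough for (\ref{volume}), with $\phi_1=0$, $F=\cosh q\phi$ and $U=V(0)$.

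On a flat torus there is the exact power-law solution \cite{LM}
\[
a=(T/T_0)^{\nu},\qquad e^{k\phi}=\frac{\nu(3\nu-1)}{T^2},\qquad \nu=\frac2{k^2}>3 .
\]
It is valid until the cosmic time $T_1$ at which $\phi=1$, and $T_1$ does not depend on $T_0$. Let $\Sigma$ be the slice $T=T_0$, with unit volume. Put $\phi_*=\phi(T_0)$ and $t=T_1-T_0$, and let $T_0\to0$. The left side of (\ref{volume}) grows as $T_0^{-3\nu}$. On the right side $h=O(1/T_0)$ and $F_0=O(T_0^{-2z})$, where $z=q/k>1$. The right side is thus $O(T_0^{-3(1+2z)})$. Since $\nu=3z^2$,
\[
\nu-(1+2z)=(3z+1)(z-1)>0,
\]
and (\ref{volume}) fails for small $T_0$. Multiplying $V$ by a small constant only rescales all lengths, so the counterexample can be placed inside the border (\ref{border}).

Closed Friedmann universes provide an independent check. For $V\propto\cosh k\phi-1$, Toporensky \cite{Top} found from numerical integration and a study of turning points that periodic bouncing solutions disappear at a critical steepness. In our units his value is exactly $k^2=\frac23$. Our inequality accounts for this. If $k\ge q$, then (\ref{Wprime}) with $\phi_1=0$ gives $W<0$ for $\phi>0$. By (\ref{concave}), $b(\eta)$ is concave, and it is nonconstant unless the field vanishes identically. Hence it cannot be periodic.

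The value 42~GeV is a sufficient threshold, and we do not claim that it is the smallest one. Its dependence on the position of the border is explicit. If (\ref{border}) is replaced by $V\le\rho_*$, the right side of (\ref{range}) is multiplied by $\sqrt{\rho_*/2}$. So are both mass thresholds and the bound on $N$ in (\ref{main}). The measured mass remains within (\ref{mass}) for $\rho_*\le17$.

\section{The effect of the renormalization group}\label{s6}

Sections~\ref{s2} and~\ref{s3} apply to any potential. As in \cite{KT}, we include loop effects by using a running coupling in the classical equations. At the measured Higgs mass the effective coupling has a shallow minimum near the Planck scale, and is commonly approximated by \cite{HKOP,HOT}
\begin{equation}\label{run}
V=\frac{\lambda(\phi)}4\phi^4,\qquad \lambda(\phi)=\lambda_0+B\ell^2,\qquad \ell=\ln\frac\phi\mu .
\end{equation}
Here $B\approx0.5/(16\pi^2)^2\approx2\times10^{-5}$, $\mu$ is of order $10^{18}$~GeV, and $\lambda_0$ depends on the top quark mass. The statements below concern the potential (\ref{run}) with any $\lambda_0$, any $B>0$ and any $0<\mu\le2$. It neglects the electroweak scale.

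With so small a coupling, the condition (\ref{border}) would allow fields far above the Planck scale. We therefore place the border on the field itself, at
\[
\phi_*=\sqrt{18}\approx1.0\times10^{19}\ \text{GeV}.
\]
This is a stronger assumption than (\ref{border}). At this field the $W$ mass $g\phi/2$, with $g\approx0.5$, has reached the reduced Planck mass.

Differentiation of (\ref{run}) gives
\begin{equation}\label{bracket}
V''-\tfrac23V=\frac{\phi^2}4\left[c\,\lambda(\phi)+14B\ell+2B\right],\qquad c=12-\tfrac23\phi^2\ge0 .
\end{equation}
The bracket is nonnegative wherever $\lambda(\phi)\ge0$ and $\ell\ge-1/7$. There are three cases.

\begin{enumerate}
\item $\lambda_0\ge B/3$. If $\ell<-1/7$, then $\phi^2<4e^{-2/7}$ and $c>9.9$. Completing the square in $\ell$ shows that the bracket is at least $c\lambda_0+2B-49B/c>(3.3+2-4.95)B>0$. Hence (\ref{critA}) holds with $\phi_1=0$ and $U=0$. The classical volume grows at most as $t^4$ for all time. The required coupling is $\lambda_0\gtrsim7\times10^{-6}$.

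\item $\lambda_0\le B/20$. The potential has a barrier at $\ell_-$ and a second minimum at $\ell_+$, where
\[
\ell_\pm=\tfrac14\left(-1\pm\sqrt{1-16\lambda_0/B}\right),\qquad
\ell_+\ge\tfrac14\left(-1+1/\sqrt5\right)>-\tfrac17 .
\]
Let $\phi_1$ be the first point with $\ell\ge\ell_+$ and $\lambda(\phi)\ge0$. Below $\phi_1$ the potential does not exceed the height $V_{\rm top}$ of the barrier. Above $\phi_1$ the bracket in (\ref{bracket}) is nonnegative. Thus (\ref{volume}) holds with $U=V_{\rm top}$. This rate is optimal, because the field can sit on the barrier.

\item $B/20<\lambda_0<B/3$. Take $\phi_1=\mu e^{-1/7}$, so that (\ref{critA}) holds. Since $\ell^2e^{4\ell}\le1/(4e^2)$ for $\ell\le0$, below $\phi_1$ we have
\[
V\le\frac{B\mu^4}4\left(\frac{e^{-4/7}}3+\frac1{4e^2}\right)<\frac{B\mu^4}{16}.
\]
Thus (\ref{volume}) holds with $U=B\mu^4/16$, that is, with $H_U\approx6.5\times10^{-4}\mu^2$. This window contains the value $\lambda_0=B/16$, for which there is a stationary inflection point of height $B\mu^4/(32e)$. A rate valid in the whole window can therefore be smaller than ours by at most a factor $\sqrt{2e}$.
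\end{enumerate}

In all three cases $N\le\ln\cosh(q\sqrt{18})<2.8$. For the central value of the top mass used in \cite{Buttazzo}, the potential stays negative from just beyond the barrier up to the Planck scale. Then $F=1$ suffices, and the estimate is the classical one. The weight is needed when the potential rises again, as it does if the electroweak vacuum is stable.

\section{Final remarks}

The same argument gives a singularity theorem. Let $\Sigma$ be compact, and suppose that $\sqrt{F_0}\,h\le-w$ on it, with $w>H_U$. By (\ref{sturm}), $b$ can remain positive only for $\eta<H_U^{-1}\operatorname{artanh}(H_U/w)$. The $\tilde g$-length of a flow line is $\int F^2\ud\eta$, and $\tau$ does not exceed the $\tilde g$-distance from $\Sigma$. Hence every classical point obeys
\begin{equation}\label{life}
\tau\le\frac{F(\phi_*)^2}{H_U}\operatorname{artanh}\frac{H_U}{w},
\end{equation}
which is read as $F(\phi_*)^2/w$ if $U=0$. Within this time every observer either ends or leaves the classical domain. For a free field of mass $m$ with $\phi\le2.3$, condition (\ref{critB}) holds with $\phi_1=U=0$, since $q\phi\coth q\phi<2$ there. The initial condition is then simply $h<0$. It involves the initial velocity of the field, but unlike the conditions of \cite{FG,BFK} it does not depend on $m$.

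The Higgs field also decouples from inflation driven by another field. Let a canonical inflaton, coupled to the Higgs field only through gravity, have potential energy at most $U_0$. Moving the constant $U_0$ into $V$ restores (\ref{matter}), with $V=U_0+\lambda\phi^4/4$ if $v$ is neglected. For $\phi^2\le12$, which covers (\ref{range}) at the measured mass, we have $V''-\frac23V\ge\lambda\phi^2-\frac23U_0$. So (\ref{critA}) holds with $\phi_1^2=2U_0/(3\lambda)$, and (\ref{volume}) holds with $U=U_0+U_0^2/(9\lambda)$. No classical configuration of the Higgs field can raise the asymptotic rate appreciably above that of the inflaton.

All these results concern solutions of the classical field equations. They do not cover stochastic inflation driven by quantum fluctuations, fermion condensates that violate (\ref{matter}), or non-minimal coupling. Whether a bound like (\ref{volume}), with a larger prefactor, holds for the quartic potential in an arbitrarily large bounded field range remains open.

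\end{document}
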